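\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}{Problem}

\newcommand{\eps}{\varepsilon}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cM}{\mathcal{M}}
\DeclareMathOperator{\ov}{ov}
\DeclareMathOperator{\lift}{lift}

\title{Short uniformity networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A lazy transposition swaps two given positions with a given probability. A sequence of independent lazy transpositions on $n$ positions is a $t$-uniformity network if it sends $(1,\dots,t)$ to an exactly uniform $t$-tuple of distinct positions. The best published constructions have length of order $tn$. We prove that the shortest $t$-uniformity network has length $\Theta(n\log t)$ whenever $2\le t\le n^c$, where $c>0$ is an absolute constant. Our construction starts from an approximate shuffle and cancels its error exactly, using a small set of positions on which the error is recomputed and amplified. It follows that a uniformly random permutation is a product of $O(n^{2-c})$ independent lazy transpositions.
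\end{abstract}

\section{Introduction}

The \emph{lazy transposition} $(a,b,p)$ is the random permutation which swaps $a$ and $b$ with probability $p\in[0,1]$ and is otherwise the identity. We call a finite sequence of independent lazy transpositions a \emph{network}. Place distinguishable counters on the first $t$ of $n$ positions. A network is a \emph{$t$-uniformity network} if it leaves the counters on a uniformly random $t$-tuple of distinct positions. We write $U_t(n)$ for the minimum length of such a network, and $U(n)=U_n(n)$.

Placing the counters one at a time gives
\begin{equation}\label{eq:trivial}
U_t(n)\le tn-\binom{t+1}{2},
\end{equation}
and in particular $U(n)\le\binom n2$. \citet{fitz} and \citet{AH} asked whether the latter bound is tight. It is not: both bounds can be improved by a constant factor.

\begin{theorem}[\citealp{GJRSa}]
If $t=3k+r$ is fixed, then $U_t(n)\le(2k+r)n+O_t(\log n)$. Moreover, $U(n)\le\frac23\binom n2+O(n\log n)$.
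\end{theorem}

If every tuple only needs positive probability, the dependence on $t$ disappears from the leading term. \citet{GJRSb} showed that such \emph{$t$-reachability networks} exist with length $(2+o_t(1))n$, and pointed out the large gap between this and the constructions for uniformity. They also showed that the optimal length for $2$-reachability is $\lceil 3n/2\rceil-2$, and \citet{JJL} proved their conjecture that $U_2(n)=2n-3$. For large fixed $t$, these results leave $U_t(n)/n$ anywhere between about $2$ and $2t/3$.

Our main result reduces the dependence on $t$ from linear to logarithmic.

\begin{theorem}\label{thm:upper}
There is an absolute constant $C$ such that, for all $n\ge t\ge2$,
\[U_t(n)\le Cn\log t+t^C.\]
\end{theorem}

A much easier argument, which only uses pair correlations, shows that the logarithm is needed.

\begin{proposition}\label{prop:lower}
For all $n\ge t\ge2$ we have $U_t(n)\ge\frac14(n-t)\log_3t$.
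\end{proposition}

Thus $U_t(n)=\Theta(n\log t)$, with absolute implied constants, for all $t\ge2$ up to a fixed power of $n$. We do not determine the order of $U(n)$. However, Theorem~\ref{thm:upper} gives a power saving, which is stronger than the bound $U(n)=o(n^2)$ conjectured by \citet{GJRSa}.

\begin{corollary}\label{cor:full}
There is a constant $c>0$ such that $U(n)=O(n^{2-c})$.
\end{corollary}

The difficulty in Theorem~\ref{thm:upper} is exactness. Networks of logarithmic depth can be very close to uniform \citep{MRS,czumaj}, but exact uniformity imposes about $n^t$ equations on only $O(n\log t)$ probabilities. We proceed as follows.

We deal the counters into cells of size $t^{O(1)}$, and shuffle almost every cell approximately with a constant number of butterflies. Each of these cells has the same small error. The few remaining cells are \emph{special}, and can afford many more transpositions. In them we reproduce the error, multiplied by a large factor. A last butterfly across the cells has the effect of averaging over the automorphisms of a tree whose leaves are the cells, and we choose signs and weights so that all errors cancel in this average.

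To reproduce the error, we show that lazy transpositions can run weighted automata on signed perturbations of the uniform distribution. Every step of the computation shrinks the perturbation. The key point is that a butterfly can be simulated at a smaller loss than the factor by which the real butterfly shrinks the error.

Some of the ingredients have precedents. The hypergeometric dealing in Lemma~\ref{lem:deal} is the divide and conquer step of \citet{AH}. \citet{GJRSa} already used a final shuffle across blocks, so that only a symmetrised distribution needs to be correct. Storing information in antisymmetric pairs is familiar from exchange-only quantum computation \citep{DBKBW}, and the Lie algebra in Lemma~\ref{lem:four} is a small case of the one determined by \citet{marin}.

In Section~\ref{sec:tokens} we show how to run automata, and in Section~\ref{sec:butterflies} we analyse and simulate the butterfly. Theorem~\ref{thm:upper} and Corollary~\ref{cor:full} are proved in Section~\ref{sec:upper}, and Proposition~\ref{prop:lower} in Section~\ref{sec:lower}. Section~\ref{sec:open} contains some open problems.

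\section{Token networks}\label{sec:tokens}

To \emph{shuffle} $m$ positions is to permute them uniformly, which takes at most $\binom m2$ lazy transpositions. A fixed permutation of $m$ positions takes fewer than $m$. Once the $t$ counters have been shuffled among themselves, it is enough to make the \emph{set} of occupied positions uniform, so we treat the counters as indistinguishable.

Give each position $i$ a variable $x_i$, and write $x^S=\prod_{i\in S}x_i$. We encode a random set $S$ by the polynomial $\mathbb{E}[x^S]$. The lazy transposition $(a,b,p)$ acts on multilinear polynomials as $(1-p)+p\tau$, where $\tau$ exchanges $x_a$ and $x_b$. We identify a network with the resulting linear operator, which preserves degrees and fixes symmetric polynomials. We write $e_j(A)$ for the $j$th elementary symmetric polynomial in the variables of $A$.

Let $\partial=\sum_i\partial/\partial x_i$. If the monomials are taken to be orthonormal, its adjoint is given by $\partial^*x^S=\sum_{i\notin S}x^{S\cup\{i\}}$. A polynomial in the kernel of $\partial$ is \emph{harmonic}. Let $H_j$ be the space of harmonic polynomials which are homogeneous of degree $j$, and let $\Pi_j$ be the orthogonal projection onto $H_j$. Then $\Pi_j\partial^*=0$. The operators $\partial$, $\partial^*$ and $\Pi_j$ commute with permutations, and hence with all networks.

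We start with four positions. Here $\dim H_1=3$ and $\dim H_2=2$, and the space of multilinear polynomials is a direct sum of copies of $H_1$, $H_2$ and the trivial representation of $S_4$.

\begin{lemma}\label{lem:four}
There is $\eps\in(0,1)$ with the following property. For any singular linear maps $X_1$ on $H_1$ and $X_2$ on $H_2$ of norm at most $2\eps$, some network of length $O(1)$ on four positions acts as $(X_1,X_2)$ on $H_1\oplus H_2$.
\end{lemma}

\begin{proof}
For a transposition $\tau$, let $A_\tau=\tau-1$, acting on $H_1\oplus H_2$. For $s\ge0$, the map $\exp(sA_\tau)$ is a lazy transposition. Let $\Sigma$ be the semigroup generated by these maps.

On each $H_i$, the map $A_\tau$ is $-2$ times an orthogonal projection of rank one, and these projections span the symmetric matrices. The Lie algebra $\mathfrak g$ generated by the $A_\tau$ therefore projects onto both $\mathfrak{gl}_3$ and $\mathfrak{gl}_2$. Since $\mathfrak{sl}_3$ and $\mathfrak{sl}_2$ are simple and non-isomorphic, $[\mathfrak g,\mathfrak g]=\mathfrak{sl}_3\oplus\mathfrak{sl}_2$. The sum $Z=\sum_\tau A_\tau$ acts by the scalars $(-4,-6)$, and $A_\tau-Z/6$ is traceless on each $H_i$. Hence $\mathfrak g$ is the Lie algebra of $G=G_0\times\exp(\mathbb RZ)$, where $G_0=\mathrm{SL}_3(\mathbb R)\times\mathrm{SL}_2(\mathbb R)$.

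By a theorem of \citet{krener}, if some elements $A$ generate the Lie algebra of a Lie group $G$, then the products of $\dim G$ factors $\exp(sA)$ with $s\ge0$ contain a non-empty open set. Let $\Omega\subseteq\Sigma$ be such a set.

Modulo $Z$ we have $-A_\tau=\sum_{\tau'\ne\tau}A_{\tau'}$. By the Lie product formula, the closure of the image of $\Sigma$ in $G_0$ contains the inverses of its generators, so this image is dense. Consequently, for every $g\in G_0$ there are $h\in\Sigma$ and $s\in\mathbb R$ with $g\exp(sZ)\in h\Omega$. Taking $g=1$ shows that $\exp(sZ)\in\Sigma$ for all $s$ in some open interval. This interval consists of positive numbers, because networks are contractions. Taking powers, $\exp(sZ)\in\Sigma$ for all large $s$.

Now cover the compact group $\mathrm{SO}(3)\times\mathrm{SO}(2)$ by finitely many sets $N_i$ with $N_i\exp(s_iZ)\subseteq h_i\Omega$, and choose $s$ so that $\exp((s-s_i)Z)\in\Sigma$ for all $i$. Then networks of bounded length give $(e^{-4s}O_1,e^{-6s}O_2)$ for all rotations $O_1$ and $O_2$.

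A lazy transposition with $p=1/2$ acts on each $H_i$ as an orthogonal projection $J$ of corank one. Every singular map of norm at most one on $H_i$ has the form $OJO'JO''JO'''$ with four rotations. Indeed, the inner rotations can scale two orthogonal directions in the range of $J$ (one direction, for $H_2$) by arbitrary cosines, and the outer rotations then give a singular value decomposition. So we may take $2\eps=e^{-24s}$.
\end{proof}

A \emph{site} $s$ is an ordered pair of positions, with variables $x_s$ and $x'_s$. Different sites are always disjoint. For a set $S$ of sites, let
\[\xi_S=\prod_{s\in S}(x_s-x_s').\]
This polynomial is harmonic, and we think of it as having a \emph{token} on each site of $S$.

Consider a matrix $G(S,S')$ indexed by the subsets of a set of two sites. Suppose that $G(\emptyset,\emptyset)=1$, that $G(S,S')=0$ when $|S|\ne|S'|$, and that all other entries lie in $[-\eps,\eps]$. The polynomials with one token span a proper subspace of $H_1$, and the polynomial with two tokens spans a proper subspace of $H_2$. By Lemma~\ref{lem:four}, some network of bounded length sends each $\xi_S$ to $\sum_{S'}G(S,S')\xi_{S'}$. We call such a network a \emph{gate}, and we call the coefficients \emph{amplitudes}.

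We can also exchange two sites. Finally, a lazy transposition inside a site multiplies the amplitude of a token there by any chosen $\lambda\in[-1,1]$; we call this \emph{damping}. A \emph{token network} is a composition of gates, exchanges and dampings. Given sets $I$ and $O$ of input and output sites, it \emph{realises} $F$ if it sends $\xi_S$ to $\sum_{S'\subseteq O}F(S,S')\xi_{S'}$ for every non-empty $S\subseteq I$. We always have $|S'|=|S|$.

An \emph{automaton} has a finite set of states, an initial state $q_0$, transition weights $M(q,w,q')\in[-1,1]$ for each letter $w$, and final weights $v(q)\in[-1,1]$. Its \emph{value} on a word $w_1\cdots w_j$ is
\[\sum_{q_1,\dots,q_j}M(q_0,w_1,q_1)\cdots M(q_{j-1},w_j,q_j)\,v(q_j).\]
Suppose that the alphabet is $I\times O$, with $I$ and $O$ linearly ordered. The \emph{kernel} $F(S,S')$ of the automaton is the sum of its values on all words $(i_1,o_1)\cdots(i_j,o_j)$ such that $o_1<\dots<o_j$ lists $S'$ and $i_1,\dots,i_j$ lists $S$ in some order.

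\begin{lemma}\label{lem:automaton}
There is an absolute constant $C_0$ with the following property. Let $m\ge2$, and let $F$ be the kernel of an automaton with at most $m$ states and $|I|,|O|\le m$. Then a token network of length at most $m^{C_0}$ realises $m^{-C_0|S|}F(S,S')$.
\end{lemma}

\begin{proof}
Take commuting variables $X_{io}$ subject to $X_{io}X_{io'}=0$ for all $i,o,o'$. Let $\Phi$ be the sum, over non-empty words with $o_1<\dots<o_j$, of the value of the word times $\prod_kX_{i_ko_k}$. Put
\[\Psi=\log(1+\Phi)=\sum_{k=1}^m\frac{(-1)^{k-1}}{k}\Phi^k.\]

We can write $\Psi$ as a sum over the source--sink paths of an acyclic directed multigraph with $m^{O(1)}$ edges. Each edge has a label $(i,o)$ and a weight in $[-1,1]$, and a path contributes the product of the weights and variables of its edges. To see this, let a vertex record the number of letters read (at most $m$), the number $k$ of words begun, the current state and the last $o$. An edge reads one letter. It either continues the current word, or collects that word's final weight and begins a new word. Each edge also has a copy leading to the sink, whose weight includes the last final weight and the factor $(-1)^{k-1}/k$. The $r$th edge of a path from the source is said to lie in \emph{layer} $r$.

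A binary tree of gates of depth $h$ can \emph{fan out} a single token to at most $2^h$ sites, with amplitude $\eps^h$ at each. Similarly, if at most $2^h$ sites hold at most one token between them, we can \emph{fan in} that token to one site, with amplitude $\eps^h$. We use one value $h=O(\log m)$ throughout. The network has three phases.
\begin{enumerate}
\item Create a site for each edge. Fan out the token at each $i\in I$ to the edges labelled $(i,\cdot)$, and damp each edge by its weight.
\item For each $r$ in turn, consider the pairs $(e,f)$ of consecutive edges with $e$ in layer $r$. Create two sites for each pair, one belonging to $e$ and one to $f$. Fan out each edge of layer $r$ not leading to the sink, and each edge of layer $r+1$, to the new sites belonging to it. For each pair, apply the gate which keeps two tokens with amplitude $\eps^2$ and gives a lone token amplitude zero. Then fan the tokens back in to their edges.
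\item Fan in the edges labelled $(i,o)$ to a site $(i,o)$. Then fan in the sites $(\cdot,o)$ to the output $o$.
\end{enumerate}
Every token is tested at most twice in phase 2. By extra damping, we make the power of $\eps$ the same for every token, and we ignore it for now.

Until the last fan-in, each tree is accessible to only one input, so it holds at most one token. Phase 2 multiplies the amplitude of a set of edges by its number of partitions into source--sink paths. Thus, just before the last fan-in, the amplitude of $\{(i,o_i):i\in S\}$ is the coefficient of $\prod_{i\in S}X_{io_i}$ in $\exp\Psi=1+\Phi$. This vanishes unless the $o_i$ are distinct. Hence the last fan-in also sees at most one token in each tree, and the final amplitude is $F(S,S')$.

The ignored factor is $\eps^{7h+2}=m^{-O(1)}$ for each token, and we damp it to $m^{-C_0}$.
\end{proof}

An automaton can remember its whole input and insist that $i_1<\dots<i_j$. We therefore have the following consequence.

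\begin{corollary}\label{cor:small}
For every $m$ there is $\delta_m\in(0,1)$ such that, if $|I|,|O|\le m$, then every $F$ with $|F(S,S')|\le\delta_m^{|S|}$ is realised by a token network of length $O_m(1)$.
\end{corollary}

\section{Butterflies}\label{sec:butterflies}

Let $\alpha=\delta_4$, and fix an integer $b\ge\alpha^{-16}$. These are absolute constants. Given $t\ge2$ and a large integer $\rho$, put
\[L=\lceil\log_2t\rceil,\qquad D=\rho L,\qquad X=\{0,\dots,b-1\}^D,\qquad B=|X|=b^D.\]
We order $X$ lexicographically. Below, $o(1)$ tends to zero as $\rho\to\infty$, \emph{uniformly in $t$}. Eventually we fix $\rho$ to be a large absolute constant.

A word in $X$ is a \emph{port} if it has at most $L$ non-zero digits. The set $P$ of ports satisfies $t\le b^L\le|P|\le(3\rho b)^L$. Hence $t$, $D$ and $|P|$ are all $B^{o(1)}$.

The \emph{butterfly} $\cB$ is the following network on $X$, of length $O(BD)$. First reverse every word. Then, in stage $\ell=1,\dots,D$, shuffle each set of $b$ words which differ only in digit $\ell$. We call these sets the \emph{switches} of stage $\ell$. We write $\cB(y,z)$ for the probability that the set $y\subseteq X$ is sent to the set $z$.

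There is a unique route from $p\in X$ to $q\in X$. After stage $\ell$ it is at the word $q_1\cdots q_\ell\,p_{D-\ell}\cdots p_1$. Consider a collection of routes. The probability that they are all followed is zero if two of them are ever at the same word at the same time. Otherwise it is
\begin{equation}\label{eq:routes}
\prod_{\text{switches}}\frac{1}{b(b-1)\cdots(b-s+1)},
\end{equation}
where $s$ is the number of routes through the switch. This depends only on the lengths of the common prefixes among the starting points and among the end points.

Let $\Gamma$ be the group of permutations of $X$ which preserve lengths of common prefixes. This is the automorphism group of the rooted $b$-ary tree with leaves $X$. We have shown that
\begin{equation}\label{eq:invariant}
g\cB=\cB g=\cB\qquad\text{for all }g\in\Gamma.
\end{equation}

The prefixes of the words in a non-empty set $y\subseteq X$ form a rooted tree. If $n_\ell(y)$ is the number of prefixes of length $\ell$, we define the \emph{overlap} of $y$ to be
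\[\ov(y)=\sum_{\ell=0}^{D-1}\bigl(|y|-n_\ell(y)\bigr).\]
The tree of $y$ has $D|y|-\ov(y)$ internal vertices.

We give each vertex of this tree a \emph{rank}, its Horton--Strahler number. Leaves have rank $0$. Suppose that the largest rank of a child of $v$ is $r$, and that $m_v$ children have this rank. Then $v$ has rank $r$ if $m_v=1$, and rank $r+1$ otherwise. We say that $y$ is \emph{left-heavy} if every internal vertex $v$ has $v0$ as a child of largest rank. Define
\[\mu(y)=\begin{cases}\prod_v1/m_v&\text{if $y$ is left-heavy},\\0&\text{otherwise},\end{cases}
\qquad\qquad\omega(y)=B^{|y|}b^{-\ov(y)}\mu(y),\]
with $\ov(\emptyset)=0$ and $\mu(\emptyset)=1$. The next lemma says that the weight $\omega$ moves each small orbit of $\Gamma$ onto the ports.

\begin{lemma}\label{lem:omega}
Let $y\subseteq X$ with $|y|\le t$.
\begin{enumerate}
\item[(a)] If $\mu(y)\ne0$, then $y\subseteq P$.
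\item[(b)] The average of $\omega(gy)$ over $g\in\Gamma$ is $1$.
\item[(c)] There is a deterministic automaton with $B^{o(1)}$ states which, reading any such $y\subseteq P$ in increasing order, has value $\mu(y)$ and ends in a state that determines $|y|$ and $\ov(y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
A vertex of rank $r$ has at least $2^r$ leaves below it, so all ranks are at most $L$. In a left-heavy set, following a non-zero digit strictly decreases the rank. This gives (a).

A uniform element of $\Gamma$ permutes the children of each vertex uniformly and independently. Hence $gy$ is left-heavy with probability $\prod_vm_v/b$, and in that case $\omega(gy)=\prod_vb/m_v$. This gives (b).

For (c), the state records the last word $z$, the number of words read, and the overlap so far. Each word after the first increases the overlap by one more than the length of its common prefix with $z$. At most $L$ prefixes $v$ of $z$ are followed in $z$ by a non-zero digit. For each of these, the state also records the rank $r_v$ of $v0$, and the number of children of $v$ of rank $r_v$ lying to the left of $z$.

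When the next word or the end of the input arrives, some prefixes of $z$ are finished. Working upwards from $z$, we can compute their ranks and the numbers $m_v$ from the state, collect the weights $1/m_v$, and update the state. We use weight zero if left-heaviness fails. In a left-heavy set the numbers $r_v$ are non-increasing along $z$, so we may also use weight zero if this fails. There are then at most $\binom{2L}{L}\le4^L$ possible sequences $(r_v)$ for each $z$. The number of states is $O(|P|\,Dt^2(4b)^L)=B^{o(1)}$.
\end{proof}

The butterfly shrinks harmonic polynomials because of cancellation. To simulate it efficiently we need to make this cancellation explicit, which we do by inclusion--exclusion, as in a cluster expansion. Fix $1\le j\le t$. For $j$-sets $y,z\subseteq X$, let
\begin{equation}\label{eq:K}
K(y,z)=\sum_{a=0}^j(-1)^{j-a}(j-a)!\,B^a\sum_{\substack{y'\subseteq y,\ z'\subseteq z\\|y'|=|z'|=a}}\cB(y',z').
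\end{equation}
Define an operator $T$ on homogeneous polynomials of degree $j$ by
\[Tx^y=\sum_zK(y,z)\,\mu(z)\,b^{-\ov(z)}x^z.\]

\begin{lemma}\label{lem:K}
\begin{enumerate}
\item[(a)] For every $d\ge1$ we have $\cB\,\Pi_jT^d=\cB^{d+1}\Pi_j$.
\item[(b)] If $K(y,z)\ne0$, then $\ov(y)+\ov(z)\ge Dj/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
View $K$ as the operator $x^y\mapsto\sum_zK(y,z)x^z$, and let $Wx^z=\omega(z)x^z$. Then $T=B^{-j}WK$. The $a$th term of $K$ is a multiple of $(\partial^*)^{j-a}\cB\,\partial^{j-a}$. It follows that $\Pi_jK=B^j\cB\,\Pi_j$, and from \eqref{eq:invariant} that $gK=Kg=K$ for $g\in\Gamma$.

By Lemma~\ref{lem:omega}(b), the average of $gWg^{-1}$ is the identity. Hence $\cB WK=\cB K$ and $KWK=K^2$. Therefore
\[\cB\,\Pi_jT^d=B^{-jd}\,\Pi_j\cB(WK)^d=B^{-jd}\,\Pi_j\cB K^d=\cB^{d+1}\Pi_j.\]

For (b), let $\pi\colon y\to z$ be a bijection. For $S\subseteq y$, let $P_\pi(S)$ be the probability that $\cB$ agrees with $\pi$ on $S$. Then
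\[K(y,z)=\sum_\pi\sum_{S\subseteq y}(-1)^{j-|S|}B^{|S|}P_\pi(S).\]
Given $\pi$, join $p,q\in y$ if their routes share a switch. If $p$ is isolated, then \eqref{eq:routes} gives $P_\pi(S\cup\{p\})=P_\pi(S)/B$ whenever $p\notin S$, and the inner sum vanishes. So for some $\pi$ this graph has no isolated vertex, and hence contains a forest with at least $j/2$ edges.

If $p$ and $q$ share a switch in stage $\ell$, then they have the same prefixes of lengths $0,\dots,D-\ell$, while $\pi(p)$ and $\pi(q)$ have the same prefixes of lengths $0,\dots,\ell-1$. Each edge thus gives $D+1$ coincidences. On the other hand, at most $j-n_\ell(y)$ edges of a forest on $y$ join words with the same prefix of length $\ell$, and likewise for $z$. So there are at most $\ov(y)+\ov(z)$ coincidences in total.
\end{proof}

By (b), any two consecutive applications of $T$ contain an explicit factor of at most $B^{-j/2}$. This is a factor $B^{-1/4}$ for each token and each application. We now show that simulating a butterfly only loses about $B^{-1/8}$ for each token.

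\begin{lemma}\label{lem:simulate}
For some $\beta$ with $B^{-1/8-o(1)}\le\beta\le1$, there is a token network of length $B^{o(1)}$, with inputs and outputs indexed by $P$, which realises $(\beta B)^{|y|}\cB(y,z)$.
\end{lemma}

\begin{proof}
Let $\eta\in(0,\alpha)$ be a small constant depending on $b$. Give the digit $0$ weight $\alpha$ and every other digit weight $\eta$. Let $w(S)$ be the product of the weights in a set $S$ of digits. We first build a \emph{token switch} of bounded length, with inputs and outputs $0,\dots,b-1$, which realises
\begin{equation}\label{eq:switch}
w(S)\,w(S')\,b^{|S|}\Big/\binom b{|S|}.
\end{equation}
This equals $\alpha^2$ when $S=S'=\{0\}$, and is $O_b(\eta)$ for all other non-empty $S,S'$. We apply Corollary~\ref{cor:small} four times.
\begin{enumerate}
\item Send any $s$ tokens on the inputs $1,\dots,b-1$ to sites $u_1,\dots,u_s$, with amplitude $\delta_b^s$.
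\item Take new sites $f,g,v,v'$. Send $\{0\}$ to each of $\{f\}$ and $\{g\}$ with amplitude $\alpha$. Send $\{u_1\}$ to $\{v\}$ with amplitude $\alpha$, and $\{0,u_1\}$ to $\{v,v'\}$ with amplitude $\alpha^2$.
\item Send the tokens on $g,v,v',u_2,\dots,u_{b-1}$ to a new site $0'$ and the outputs $1,\dots,b-1$.
\item Send a lone token on $f$ or $0'$ to the output $0$, with amplitude $\alpha$.
\end{enumerate}
The route through $f$ gives the transition $\{0\}\to\{0\}$. On every other route, the set of sites occupied before step 3 determines $|S|$, $w(S)$ and the amplitude so far, which does not depend on $\eta$. So \eqref{eq:switch} prescribes the amplitudes for step 3. They are all $O_b(\eta)$, and hence available when $\eta$ is small.

Now replace the switches of $\cB$ by token switches. A route between two ports only visits words with at most $2L$ non-zero digits, and there are at most $|P|^2$ such words. We keep only the switches containing one of these words, and damp by zero any token which reaches another word. At the end we damp all non-ports by zero. The length is $O(D|P|^2)$.

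Each digit of $y$ is used once as the input of a switch, and each digit of $z$ once as an output. The amplitude from $y$ to $z$ is therefore $B^{|y|}\cB(y,z)$ times the product of the weights of all digits of all words in $y$ and in $z$. The product for a single port is at least $\alpha^D\eta^L$, and we damp each input and output to make it equal to this value. This gives $\beta=\alpha^{2D}\eta^{2L}\ge B^{-1/8-o(1)}$, by the choice of $b$.
\end{proof}

\section{Upper bound for $t$-uniformity}\label{sec:upper}

We first work inside a single \emph{cell}, whose set of positions is $X$. Fix a set $R\subseteq P$ of $t$ positions, called the \emph{register}. Let $u=e_t(X)/\binom Bt$ be the uniform distribution. For $h\in H_j$, put
\[\lift(h)=\binom{B-2j}{t-j}^{-1}\frac{(\partial^*)^{t-j}h}{(t-j)!}.\]
We use two standard facts, valid for $t\le B/2$ (see, for example, \citealp{proctor}). The homogeneous multilinear polynomials of degree $t$ form the direct sum of the spaces $(\partial^*)^{t-j}H_j$. Also, $\partial^k(\partial^*)^kh=k!^2\binom{B-2j}{k}h$ for $h\in H_j$. Since $\partial^{t-j}x^R=(t-j)!\,e_j(R)$, these give
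\begin{equation}\label{eq:decompose}
x^R=u+\sum_{j=1}^t\lift\bigl(\Pi_je_j(R)\bigr).
\end{equation}

Our first task is to create some tokens. Choose sites $1,\dots,t$ in $X\setminus R$, and write $[j]=\{1,\dots,j\}$. Note that $\lift(\xi_{[j]})$ is $\xi_{[j]}$ times the uniform distribution of $t-j$ counters on the other $B-2j$ positions.

\begin{lemma}\label{lem:source}
There is a network $\cS$ of length $B^{1+o(1)}$ such that
\[\cS x^R=u+\sum_{j=1}^tc_j\lift(\xi_{[j]}),\qquad\text{where }c_j\ge(\eps B^{-2})^j.\]
\end{lemma}

\begin{proof}
For $i=1,\dots,t$, let $m=B-2i+2$ and do the following. Shuffle $R$, and swap one position of $R$ with the first position of site $i$ with probability $t/(m-1)$. Shuffle $R$ again, and swap one position of $R$ with the second position of site $i$ with probability $t/m$. After these $t$ steps, use \eqref{eq:trivial} to apply a $t$-uniformity network from $R$ to the $B-2t$ positions outside the sites.

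Suppose that $R$ holds $k$ counters before step $i$. The probabilities of filling neither position, only the first, only the second, and both are
\[\frac{(m-k)(m-k-1)}{m(m-1)},\quad\frac{k(m-k)+k}{m(m-1)},\quad\frac{k(m-k)-k}{m(m-1)},\quad\frac{k(k-1)}{m(m-1)}.\]
These are the probabilities for a uniform $k$-subset of $m$ positions, plus a correction $\frac{k}{m(m-1)}(x_i-x_i')$ which leaves $k-1$ counters in $R$.

Expand the final distribution as $\sum_{J\subseteq[t]}f_J$, where $J$ is the set of steps at which the correction is taken. Then $f_J$ is antisymmetric in each site of $J$, and symmetric in each of the other sites. Moreover, $f_\emptyset=u$, and $f_{[j]}$ is $\lift(\xi_{[j]})$ times a number which is at least $B^{-2j}$.

It remains to remove the other terms. For each $i<t$, apply Lemma~\ref{lem:four} on the sites $i$ and $i+1$, taking $X_1$ and $X_2$ to be $\eps$ times the orthogonal projections onto $\xi_{\{i\}}$ and $\xi_{\{i,i+1\}}$. This network acts as follows.
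\begin{itemize}
\item A polynomial which is antisymmetric in site $i$ is multiplied by $\eps$.
\item A polynomial which is symmetric in site $i$ and antisymmetric in site $i+1$ is sent to zero.
\item A polynomial which is symmetric in both sites is symmetrised over their four positions.
\end{itemize}
In each case the symmetry type in every site is preserved. So $f_J$ is sent to zero unless $J$ is an initial segment, and $f_{[j]}$ is multiplied by $\eps^{\min(j,t-1)}$.
\end{proof}

An ordinary cell will be shuffled by $\cB^{41}$. The next proposition turns the tokens into an amplified copy of the resulting error.

\begin{proposition}\label{prop:amplify}
Let $\rho$ be sufficiently large. For every $\Lambda\in(0,B^2]$ there is a network $\cM$ on $X$, of length $B^{1+o(1)}$, such that
\[\cM(\cS x^R-u)=\Lambda\,(\cB^{41}x^R-u).\]
\end{proposition}

\begin{proof}
Networks commute with $\lift$. By \eqref{eq:decompose} and Lemma~\ref{lem:source}, it is enough to arrange that
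\begin{equation}\label{eq:goal}
c_j\,\cM\xi_{[j]}=\Lambda\,\cB^{41}\Pi_je_j(R)\qquad\text{for }1\le j\le t.
\end{equation}
The first three steps of $\cM$ form a token network with $B^{o(1)}$ sites, which fits inside $X$. All of its automata have size $B^{o(1)}$, so Lemma~\ref{lem:automaton} realises their kernels with a common factor $\delta=B^{-o(1)}$ for each token. Between rounds, the tokens lie on sites indexed by a port and a \emph{colour} in $\{0,\dots,40Dt\}$. All tokens have the same colour, which records the total overlap so far.

\medskip\noindent\emph{Step 1: starting.} Use the automaton from the sites $1,\dots,t$ to the ports in $R$, with colour $0$, which only checks that its inputs are increasing. This sends $[j]$ to each $j$-subset $y_0$ of $R$ with amplitude $\delta^j$.

\medskip\noindent\emph{Step 2: forty rounds.} At the start of a round, each token passes through its own gate. With amplitude $\eps$, it enters a copy of the network from Lemma~\ref{lem:simulate}; there is one copy for each colour. With amplitude $-\eps$, it moves to a private \emph{waiting site}, where it is damped by $\beta$.

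We then run an automaton whose inputs are the waiting sites and the outputs of these networks, and whose outputs are new coloured ports. A letter must pair a network output with the same port, but may pair a waiting site with any port. Using Lemma~\ref{lem:omega}(c), the automaton gives the set $z$ of output ports weight $\mu(z)$. It also checks that all inputs have one colour $\kappa$, and that all outputs have colour $\kappa+\ov(z)$.

If $a$ tokens leave the network on $z'\subseteq z$, there are $(j-a)!$ ways to pair the waiting tokens with $z\setminus z'$. By \eqref{eq:K}, the round therefore sends $y$ in colour $\kappa$ to $z$ in colour $\kappa+\ov(z)$ with amplitude
\[(\eps\beta\delta)^jK(y,z)\mu(z).\]
Restricting $z$ to the ports loses nothing, by Lemma~\ref{lem:omega}(a).

Suppose that a history $y_0,y_1,\dots,y_{40}$ has non-zero amplitude. Applying Lemma~\ref{lem:K}(b) to the twenty pairs $(y_{2s-1},y_{2s})$, we see that its final colour satisfies
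\[\kappa=\sum_{s=1}^{40}\ov(y_s)\ge10Dj.\]

\medskip\noindent\emph{Step 3: rescaling and projecting.} By symmetry, the coefficient of $x^z$ in $\Pi_jx^y$ has the form $\phi_j(|y\cap z|)$, and $|\phi_j|\le1$. By binomial inversion, $\phi_j(i)=\sum_a\binom ia\psi_j(a)$ with $|\psi_j(a)|\le2^a$.

We run an automaton from the coloured ports to output sites indexed by $P$. It may mark any letter whose input and output are the same port. It records the colour $\kappa$, the number $j$ of letters and the number $a$ of marked letters. Its final weight is zero if $\kappa<10Dj$, and otherwise is
\[\lambda_j\,b^{10Dj-\kappa}\,\frac{2^{-j}\psi_j(a)}{(j-a)!}\in[-1,1],\]
where $\lambda_j\in(0,1]$ will be chosen below. Each marked set of $a$ ports occurs in $(j-a)!$ words. So the kernel from $y$ in colour $\kappa\ge10Dj$ to $z$ is $\lambda_j2^{-j}B^{10j}b^{-\kappa}\phi_j(|y\cap z|)$.

The factor $b^{-\kappa}$ supplies exactly the factors $b^{-\ov(y_s)}$ in the definition of $T$. Put
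\[\Theta=\tfrac12\delta^2(\eps\beta\delta)^{40}B^{10}\ge B^{5-o(1)}.\]
After three steps, the amplitude of each $z\subseteq P$ is the coefficient of $x^z$ in
\[f_j=\lambda_j\Theta^j\,\Pi_jT^{40}e_j(R).\]

\medskip\noindent\emph{Step 4: returning to the cell.} Permute $X$ so that the first position of each output site $p\in P$ moves to the position $p$. The second positions now lie in $X\setminus P$. Apply a $|P|$-uniformity network from them to $X\setminus P$, which has length at most $|P|B$ by \eqref{eq:trivial}.

This turns $\xi_z$ into a harmonic polynomial which is symmetric in the variables of $X\setminus P$, and whose part involving only port variables is $x^z$. A harmonic polynomial of degree $j$ with this symmetry is determined by that part. Indeed, the equation $\partial f=0$ expresses the coefficients with $k+1$ non-port variables in terms of those with $k$. The polynomial $f_j$ is harmonic, and it has the same symmetry because $T^{40}e_j(R)$ involves only port variables. Hence we have produced exactly $f_j$.

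Finally, apply $\cB$. By Lemma~\ref{lem:K}(a),
\[\cM\xi_{[j]}=\lambda_j\Theta^j\,\cB^{41}\Pi_je_j(R).\]
Since $c_j\Theta^j\ge B^{(3-o(1))j}\ge\Lambda$, we may take $\lambda_j=\Lambda/(c_j\Theta^j)$. This gives \eqref{eq:goal}.
\end{proof}

We also need to deal the counters to the cells. For a set $A$ of positions with a register $R\subseteq A$ of size $t$, define
\[r(A,R)=\sum_{w=0}^t\binom{|A|}{w}\binom tw^{-1}e_w(R).\]

\begin{lemma}\label{lem:deal}
Let $A_1,\dots,A_q$ be a partition of $n$ positions, with registers $R_i\subseteq A_i$ of size $t$. Some network of length $O(qt^2)$ sends $x^{R_q}$ to the degree $t$ part of $\binom nt^{-1}\prod_ir(A_i,R_i)$.
\end{lemma}

\begin{proof}
We need the numbers of counters in the parts to be distributed as for a uniform $t$-set. Given these numbers, the counters should occupy independent uniform subsets of the registers.

A hypergeometric variable with $t$ draws has the law of a sum of $t$ independent Bernoulli variables \citep{VM,HP}. For $i=1,\dots,q-1$, shuffle $R_q$ and apply $t$ lazy transpositions along a perfect matching between $R_q$ and $R_i$. Choose their probabilities so that the number of swaps is distributed as $|Y\cap A_i|$, where $Y$ is a uniform $t$-subset of $A_i\cup\dots\cup A_q$. If $R_q$ holds $w$ counters, the number transferred is distributed as the number of points of $A_i$ in a uniform $w$-subset of $Y$. This is the required conditional law. At the end, shuffle every register.
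\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
We first construct a network on $n_0=B(B+1)$ positions. Divide them into $B$ cells, themselves indexed by $X$, and a spare block of size $B$. The cells indexed by ports are \emph{special}, and the others are \emph{ordinary}.

Deal the counters using Lemma~\ref{lem:deal}. Networks preserve degrees, so we may follow the whole product in that lemma and work modulo terms of degree greater than $t$. We drop the factor $\binom{n_0}{t}^{-1}$. Each block then starts with the polynomial $r=r(X,R)$, and our aim is for every block to end with $\mathsf e=\prod_{i\in X}(1+x_i)$.

The operator
\[\sum_{w=0}^t\binom Bw\binom tw^{-1}\frac{\partial^{t-w}}{(t-w)!}\]
sends $x^R$ to $r$ and $u$ to $\mathsf e$, and it commutes with all networks on a cell. Lemma~\ref{lem:source} and Proposition~\ref{prop:amplify} therefore give polynomials $E$ and $\sigma$ such that
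\[\cB^{41}r=\mathsf e+E,\qquad\cS r=\mathsf e+\sigma,\qquad\cM\sigma=\Lambda E,\qquad\cM\mathsf e=\mathsf e.\]
Here $E$ has no constant term. The polynomial $\sigma$ is antisymmetric in site $1$, so it is $x_1-x_1'$ times a polynomial in the other variables. For a set $Y$ of cells, we write $E^Y$ for the product of the copies of $E$ in these cells, and similarly for $\sigma$ and $\mathsf e$.

\medskip\noindent\emph{Inside the cells.} Apply $\cB^{41}$ to each ordinary cell and $\cS$ to each special cell. Apply a $t$-uniformity network from \eqref{eq:trivial} to the spare block, which then has polynomial $\mathsf e$. The special cells together have polynomial $\sum_{S\subseteq P}\sigma^S\mathsf e^{P\setminus S}$, and only terms with $|S|\le t$ matter.

\medskip\noindent\emph{Between the special cells.} For $S\subseteq X$ with $|S|\le t$, let
\[\gamma(S)=\sum_{y\subseteq S}(-1)^{|y|}\omega(y).\]
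By Lemma~\ref{lem:omega}(a), $\gamma(S)=\gamma(S\cap P)$. For $S\subseteq P$, the number $B^{-|S|}\gamma(S)$ is the value of an automaton with $B^{o(1)}$ states reading $S$ in increasing order. This automaton either skips a port, with weight $1/B$, or passes it to the automaton of Lemma~\ref{lem:omega}(c), with an extra factor $-1$. At the end it multiplies by $b^{-\ov(y)}$, where $y$ is the set of ports which were passed on.

Apply Lemma~\ref{lem:automaton}, allowing only letters of the form $(p,p)$. The inputs are the sites numbered $1$ in the special cells, and all other sites lie in the spare block. Finish by exchanging each output with the corresponding input. For some $\delta=B^{-o(1)}$, this token network multiplies $\xi_S$ by $(\delta/B)^{|S|}\gamma(S)$.

The token network commutes with the operator $\partial^*$ on its own positions. It therefore multiplies
\[\sum_k\frac{(\partial^*)^k\xi_S}{k!}=\xi_S\prod_{s\notin S}(1+x_s)(1+x_s')\]
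by the same factor, where $s$ runs over its sites. The product of $\sigma^S\mathsf e^{P\setminus S}$ with the polynomial of the spare block has this form, times a polynomial in untouched variables. So this term is also multiplied by $(\delta/B)^{|S|}\gamma(S)$.

Now apply $\cM$ to each special cell, with $\Lambda=B/\delta\le B^2$. The polynomial of the $B$ cells becomes
\begin{equation}\label{eq:before}
(\mathsf e+E)^{X\setminus P}\sum_{\substack{S\subseteq P\\|S|\le t}}\gamma(S)E^S\mathsf e^{P\setminus S}
=\sum_{\substack{Y\subseteq X\\|Y|\le t}}\gamma(Y)E^Y\mathsf e^{X\setminus Y}.
\end{equation}

\medskip\noindent\emph{Across all the cells.} For each $i\in X$, apply a butterfly to the $B$ positions which are numbered $i$ in their cells. By \eqref{eq:invariant}, the outcome is unchanged if we first permute the cells by any $g\in\Gamma$. We may therefore replace \eqref{eq:before} by its average over $\Gamma$. By Lemma~\ref{lem:omega}(b), this replaces $\gamma(Y)$ by
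\[\sum_{y\subseteq Y}(-1)^{|y|},\]
which is zero unless $Y=\emptyset$. Only $\mathsf e^X$ remains, and the butterflies fix it. Including the spare block and taking the degree $t$ part, we see that the counters occupy an exactly uniform $t$-set.

\medskip\noindent\emph{The length.} The ordinary cells and the last butterflies use $O(B^2D)$ lazy transpositions. Everything else uses $B^{1+o(1)}$, since there are only $B^{o(1)}$ special cells. Fix $\rho$ large enough for all the estimates above. Then the length is $O(n_0\log t)$, and $t^2\le n_0\le t^{O(1)}$.

Finally, let $n$ be arbitrary. If $n<n_0$, then \eqref{eq:trivial} suffices. Otherwise, divide the positions into blocks of size $n_0$ and one block of size between $n_0$ and $2n_0$. Shuffle the counters, and deal them to the blocks by Lemma~\ref{lem:deal}, using $O(t^2n/n_0)=O(n)$ lazy transpositions. Then apply a $t$-uniformity network to each block, using \eqref{eq:trivial} for the last block and the construction above for the others. The total length is $O(n\log t)+t^{O(1)}$.
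\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:full}]
Shuffling the last $m-t$ of $m$ positions and then applying a $t$-uniformity network shows that $U(m)\le U(m-t)+U_t(m)$, as observed by \citet{GJRSa}. Iterate this with $t=\lfloor n^{1/C}\rfloor$, where $C\ge2$ is as in Theorem~\ref{thm:upper}. There are at most $n/t$ steps, each of cost $O(n\log n)$, so $U(n)=O(n^{2-1/C}\log n)$.
\end{proof}

\section{Lower bound for $t$-uniformity}\label{sec:lower}

When two positions receive most of their probability from the same position, they become negatively correlated. We show that it takes $\Omega(\log t)$ further transpositions to reduce this correlation to its value under the uniform distribution.

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Consider a $t$-uniformity network of length $\ell$, where we may assume that $n>t$. Deterministic swaps can be removed by relabelling, so we also assume that all probabilities lie in $(0,1)$.

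At a given time, let $\nu_a$ be the probability that position $a$ is occupied, and let $\nu_{ab}$ be the probability that both $a$ and $b$ are. Call $a$ \emph{active} if $\nu_a>0$. For distinct active positions, put
\[\Delta_{ab}=1-\frac{\nu_{ab}}{\nu_a\nu_b}.\]
At the start $\Delta_{ab}=0$, and at the end $\Delta_{ab}=\frac{n-t}{t(n-1)}\le1/t$.

Consider a lazy transposition $(a,b,p)$ with at least one active position, and use primes for the values after it. Let $\theta=(1-p)\nu_a/\nu_a'$ and $\zeta=p\nu_a/\nu_b'$ be the \emph{shares} of the two outputs which come from $a$. The shares from $b$ are $1-\theta$ and $1-\zeta$. For any other active position $c$,
\[\Delta'_{ac}=\theta\Delta_{ac}+(1-\theta)\Delta_{bc},\qquad\Delta'_{bc}=\zeta\Delta_{ac}+(1-\zeta)\Delta_{bc},\]
where terms with coefficient zero are omitted. Also, $\nu'_{ab}=\nu_{ab}$ and $\nu_a'\nu_b'\ge\nu_a\nu_b$. So $\Delta'_{ab}\ge\Delta_{ab}$ if both positions were active, and $\Delta'_{ab}=1$ otherwise. In particular, $\Delta$ is always non-negative.

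Call the transposition a \emph{fork} if both outputs take a share of at least $2/3$ from the same input. For a fork,
\[\bigl(p^2+(1-p)^2\bigr)\frac{\nu_a\nu_b}{\nu_a'\nu_b'}=\theta(1-\zeta)+\zeta(1-\theta)\le\frac49,\]
and hence $\Delta'_{ab}\ge1/9$. In this case we make that input the \emph{parent} of both outputs. If the transposition is not a fork, we can give the outputs different parents, so that each takes a share of more than $1/3$ from its parent.

This defines a forest whose vertices are the $t$ starting positions and the active outputs of the transpositions. It has $t$ roots and at most $2\ell$ edges, and the $n$ final positions are among its leaves. A depth-first traversal uses each edge twice, and gives at least $n-t$ pairs of consecutive final positions lying in the same tree. So some two final positions are at distance $k\le4\ell/(n-t)$.

Their lines of ancestors separate at a fork, after which $\Delta\ge1/9$. A later transposition involving just one of the two lines reduces $\Delta$ by a factor of at most $3$, and one involving both does not reduce it. Thus $3^{-k}\le1/t$, and $\ell\ge\frac14(n-t)\log_3t$.
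\end{proof}

\section{Open problems}\label{sec:open}

Our construction needs cells which are much larger than $t$. This is used both to make the ports a small set and to gain a power of $B$ in each round. The resulting exponent in the range $t\le n^c$ is very small, and we have not tried to optimise it. The main question is what happens for larger $t$.

\begin{problem}
Is $U_t(n)=O(n\log t)$ for all $2\le t\le n$? In particular, is $U(n)=O(n\log n)$, or at least $n(\log n)^{O(1)}$?
\end{problem}

For fixed $t$, Lemma~\ref{lem:deal} gives $U_t(m+n)\le U_t(m)+U_t(n)+O(t^2)$ whenever $m,n\ge t$. Hence $U_t(n)/n$ converges as $n\to\infty$. We have shown that the limit is $\Theta(\log t)$, but our two constants are far apart.

\begin{problem}
Is there a constant $\kappa$ such that $\lim_{n\to\infty}U_t(n)/n=(\kappa+o(1))\log_2t$ as $t\to\infty$? If so, what is it?
\end{problem}

\end{document}
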